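\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\zero}{\ol{0}}
\newcommand{\one}{\ol{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gzero}{\g_{\zero}}
\newcommand{\gone}{\g_{\one}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sq}{\mathfrak{sq}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calT}{\mathcal{T}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Span}{span}

\numberwithin{equation}{subsection}
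\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Lie superalgebras generated by odd conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Lie superalgebra generated by a conjugation-invariant set of odd elements in an arbitrary graded group. We classify its images in all finite-dimensional simple supermodules in characteristic zero, and we determine it completely when the group is finite and the generators are involutions. The method also applies in odd characteristic and to algebras that are not semisimple. Applications include spin symmetric groups, almost simple groups, braid groups, and Iwahori--Hecke algebras.
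\end{abstract}

\maketitle

\section{Introduction}

\subsection{Questions of Drupieski and Kujawa}

Let $G$ be a supergroup, that is, a group with a distinguished even subgroup $G_{\zero}$ of index two. Let $S$ be a union of conjugacy classes of odd elements that generates $G$. Which Lie subsuperalgebra $\g$ of the group algebra does $S$ generate under the bracket
\[
[x,y] = xy - (-1)^{\ol{x}\cdot\ol{y}}yx,
\]
and what is the image of $\g$ in a given supermodule?

For the transpositions in $S_n$, Drupieski and Kujawa \cite{DK1} showed that $\g$ is spanned by the derived superalgebra $\fD(\C S_n)$ and the sum of the transpositions. They later proved the corresponding statement for the reflections in the other classical Weyl groups \cite{DK2}. Both proofs use induction on the rank and explicit branching rules. Both papers also propose the graded representation theory of braid groups and Iwahori--Hecke algebras as a next subject of study.

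We show that the phenomenon they found does not depend on reflection groups, on involutions, or on the finiteness of $G$. It is an instance of a Burnside-type theorem for odd conjugacy classes in arbitrary groups. The only exceptions to that theorem come from Clifford algebras and from graded tensor products.

\subsection{Main results and methods}

Let $k$ be an algebraically closed field with $\chr k \neq 2$, and let $A$ be a finite-dimensional superalgebra over $k$. A \emph{normal set} in $A$ is a set $S$ of odd units that generates $A$ and is closed, up to scalars, under conjugation by its own elements. For example, $A$ could be any finite-dimensional quotient of $kG$, with $G$ and $S$ as above. Let $\g$ be the Lie superalgebra generated by $S$. We call $S$ \emph{connected} if it is not the union of two nonempty subsets that anticommute with each other. A single conjugacy class is connected in every simple quotient of $kG$. We call $S$ \emph{Clifford} if $st+ts$ is a scalar for all $s,t \in S$.

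Our main result, Theorem \ref{thm:simple}, treats the case in which $A$ is simple. In positive characteristic it assumes that the elements $s^2$ are diagonalizable, and in characteristic zero it assumes nothing further. The superalgebra $A$ is the graded tensor product of the subalgebras generated by the connected components of $S$, and for connected $S$ one has
\[
\g = \begin{cases}
k \oplus \Span(S) & \text{if $S$ is Clifford,} \\
\fD(A) + \Span(S) & \text{otherwise.}
\end{cases}
\]
In the first case $A$ is the Clifford algebra of $\Span(S)$. In the second case $\g$ is $\fsl(m|m)$, $\sq(m)$, or $\fq(m)$ in its natural representation.

Two further theorems pass from the simple quotients of $A$ to $A$ itself. Theorem \ref{thm:lifting} lifts the second alternative through the radical, and shows that $\g \supseteq [I,A]$ for an explicit ideal $I$. Theorem \ref{thm:semisimple} determines $\g$ for every normal set of involutions in every semisimple superalgebra. In particular, it covers all group algebras and twisted group algebras of finite supergroups in characteristic zero. These theorems have the following consequences.
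\begin{enumerate}
\item Let $G$ be finite, let $S$ be one class of involutions, and let $\chr k = 0$. Then $\g \supseteq \fD(kG)$ if and only if $G$ has no simple supermodule in which $S$ is Clifford and spans a space of dimension at least three (Theorem \ref{thm:one-class}). For the spin symmetric group, the basic spin supermodule is the only exception (Corollary \ref{cor:spin}).

\item Let $G_{\zero}$ be a finite nonabelian simple group. Then $\g = \fD(kG) \oplus ks$ for the class of any noncentral odd element $s$, provided in characteristic $p$ that $s^2$ is not a nontrivial $p$-element (Theorem \ref{thm:almost-simple}). For $n \geq 5$, the main theorem of \cite{DK1} is the special case of the transpositions in $\C S_n$.

\item In characteristic zero, the half twists generate all supercommutators in \emph{every} finite-dimensional simple quotient of the group superalgebra of the braid group (Theorem \ref{thm:braid}).

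\item For the Iwahori--Hecke superalgebra proposed in \cite[\S1.3]{DK1}, we determine $\g$ for $n \geq 5$ and every value $q^2 \neq 0, \pm 1$, roots of unity included. We also treat the Hecke algebras of the other finite Coxeter groups (Theorem \ref{thm:hecke}).
\end{enumerate}

The proofs use no induction, no branching rules, and no classification of simple Lie superalgebras. Each $s \in S$ acts on $\g$ both by brackets and by conjugation. Comparing the two actions produces an idempotent $e$ for which the off-diagonal Peirce components of $\g$ lie in $\g$ and are stable under multiplication by an odd involution. That involution turns commutators into anticommutators, so $\g$ is forced to contain associative products. One obtains an associative subalgebra $R$ with $\fD(R) \subseteq \g$, and the remaining work is to show that $R$ is large.

\subsection{The results of Marin, and other related work}

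The ungraded problem was studied by Marin \cite{Marin03,Marin07} in order to find the algebraic envelopes of braid groups in Hecke algebra representations. His answer for $S_n$ involves special linear, orthogonal, and symplectic Lie algebras, as well as exterior powers for the hook partitions, and conjugate partitions give the same simple factor. Our results give a general reason why the graded answers in \cite{DK1,DK2} are simpler. We do not use the results of those two papers, although the invariance of $\g$ under conjugation and the reductivity of $\gzero$ already play a role there.

Several of our tools come from the Lie theory of associative rings begun by Herstein \cite{Herstein}. The use of off-diagonal Peirce components to generate $[R,R]$ appears in \cite[Lemma 1]{AAJZ}. Lemma \ref{lem:sandwich} is an elementary form of the sandwich method of Kostrikin and Zelmanov \cite{Kostrikin}. The Jordan algebra in Lemma \ref{lem:square-zero} is a concrete version of the construction in \cite{FGG}. Finally, Azam and Neeb \cite{AN} described the Lie superalgebras that have a faithful finite-dimensional unitary representation. This restricts the abstract type of $\g$ for involutions in a finite group over $\C$, but it does not decide which types and which representations occur.

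\section{Preliminaries}

\subsection{Conventions}

Throughout, $k$ is algebraically closed and $\chr k \neq 2$. Apart from the group algebras of infinite groups, all superalgebras are finite-dimensional over $k$. They are associative and unital, but a subalgebra need not contain the identity. Subalgebras and ideals are graded, and tensor products are graded tensor products. We write $\ol{x}$ for the parity of a homogeneous element $x$. We set $\fD(R) = [R,R]$, the span of all supercommutators in $R$. Simple supermodules are taken up to homogeneous isomorphism.

The \emph{eigenvalues} of an element $a$ are the roots of its minimal polynomial. Its \emph{spectral idempotents} $e_\mu \in k[a]$ are the projections onto its generalized eigenspaces. An \emph{involution} is an element whose square is $1$.

\begin{lemma} \label{lem:commutators}
Let $R$ be a subalgebra of a superalgebra.
\begin{enumerate}
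\item If $R$ is generated by a graded subspace $Z$, then $\fD(R) = [Z,R]$.
\item If $I$ is an ideal of $R$ with $I = I^2$, then $[I,R] = \fD(I)$, and $I$ is stable under every superderivation of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two equalities follow from the identity
\[
[xy,z] = [x,yz] + (-1)^{\ol{x}(\ol{y}+\ol{z})}[y,zx].
\]
A superderivation maps $I^2$ into $RI + IR \subseteq I$.
\end{proof}

\subsection{Simple superalgebras}

We recall some standard facts; see \cite{Wall} and \cite[Chapter 12]{Kleshchev}. The simple superalgebras are the matrix superalgebras $M(m|n)$ and the superalgebras $Q(m) = M_m(k) \oplus M_m(k)\xi$, where $\xi$ is an odd involution that commutes with $M_m(k)$. Those that contain an odd unit are $M(m|m)$ and $Q(m)$, and we say that these have \emph{size} $m$. Their derived superalgebras are
\[
\fsl(m|m) \quad \text{and} \quad \sq(m) = \gl(m) \oplus \fsl(m)\xi,
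\]
each of codimension one. We write $\fq(m)$ for $Q(m)$ viewed as a Lie superalgebra. Tensor products of simple superalgebras are simple, and so is the Clifford algebra $\Cl(U)$ of a nondegenerate quadratic space $U$.

Let $R$ be a simple superalgebra. Its supercenter is $k$, so an odd element $t \in R$ is determined by $\ad t$. One has $R \otimes R^{\mathrm{op}} \cong \End(R)$, so every $R$-superbimodule is a direct sum of copies of $R$ and its parity shift. This has two consequences. First, every superderivation of $R$ is inner. Second, if $R$ is a subalgebra of $A$ containing $1_A$, with supercentralizer $R'$, then multiplication is an isomorphism $R \otimes R' \cong A$.

\begin{lemma} \label{lem:size-two}
Let $R$ be a simple superalgebra of size $m \geq 2$.
\begin{enumerate}
\item The Lie superalgebra $\fD(R)$ is perfect, and it generates $R$ as an associative algebra.
\item If $t \in R_{\one}$ satisfies $[\fD(R)_{\zero},t] = 0$ and $\dim\, [\fD(R)_{\one},t] \leq 1$, then $t = 0$.
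\end{enumerate}
\end{lemma}

\begin{proof}
Let $R = M(m|m)$. The off-diagonal matrix units generate $R$ as an associative algebra and generate $\fD(R)$ as a Lie superalgebra. Each is a bracket $E_{ij} = [E_{il},E_{lj}]$ with $l \neq i,j$. This proves (1). Part (2) holds because $\fsl(m) \oplus \fsl(m)$ has no nonzero invariants in $R_{\one}$.

Let $R = Q(m)$. Brackets with $\gl(m)$ produce $\fsl(m) \oplus \fsl(m)\xi$, and $[E_{12}\xi,E_{21}\xi] = E_{11}+E_{22}$ has nonzero trace. Also $M_m(k) \cdot \fsl(m)\xi = M_m(k)\xi$. This proves (1). In (2), the first condition gives $t \in k\xi$, while $[\fsl(m)\xi,\xi] = \fsl(m)$ has dimension at least three.
\end{proof}

\subsection{Normal sets} \label{subsec:normal}

\begin{definition}
A \emph{normal set} in a superalgebra $A$ is a nonempty set $S$ of odd units such that $S$ generates $A$ and $sts^{-1} \in k^\times S$ for all $s,t \in S$. We write $\g = \g(S)$ for the Lie subsuperalgebra of $A$ generated by $S$.
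\end{definition}

The image of a normal set in a nonzero quotient of $A$ is again a normal set. Rescaling the elements of $S$ changes neither normality nor $\g$. A subspace $Z \subseteq A$ is \emph{$\g$-stable} if $[\g,Z] \subseteq Z$.

An odd unit $s$ defines an automorphism $\tau_s$ of $A$ by $\tau_s(x) = (-1)^{\ol{x}} sxs^{-1}$. One has $\tau_s(s) = -s$, and
\begin{equation} \label{eq:key}
[x,s] = (x - \tau_s(x))\, s \quad \text{for all } x \in A.
\end{equation}
If $s \in S$, then $\tau_s(\g) = \g$, by normality and finite-dimensionality.

Join two elements $s,t \in S$ by an edge if $[s,t] \neq 0$. The \emph{components} of $S$ are the connected components of this graph, and $S$ is \emph{connected} if it has only one component. A subset $S' \subseteq S$ is \emph{Clifford} if $[s,t] \in k$ for all $s,t \in S'$.

\begin{lemma} \label{lem:components}
Let $S$ be a normal set in a simple superalgebra $A$. Then $S$ has finitely many components $S_1,\ldots,S_r$. Let $A_i$ be the subalgebra generated by $S_i$.
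\begin{enumerate}
\item Each $A_i$ is simple, $A \cong A_1 \otimes \cdots \otimes A_r$, and $\g = \g(S_1) + \cdots + \g(S_r)$.
\item One has $sS_is^{-1} \subseteq k^\times S_i$ for all $s \in S$. In particular, $S_i$ is a normal set in $A_i$.
\item If $S_i$ is Clifford, then $x \mapsto x^2$ is a nondegenerate quadratic form on $U_i = \Span(S_i)$, and one has $A_i \cong \Cl(U_i)$ and $\g(S_i) = k \oplus U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $[s,s] = 2s^2 \neq 0$, elements chosen from distinct components are linearly independent. Thus there are finitely many components. Each $A_i$ contains a unit of $A$ and hence contains $1$, and distinct $A_i$ supercommute. Then $\rad(A_i)A$ is a nilpotent ideal of $A$, so $A_i$ is semisimple. The supercenter of $A_i$ lies in that of $A$, so $A_i$ is simple. Part (1) follows.

Conjugation by $s \in S$ preserves $A_i$, because $s$ either lies in $A_i$ or supercommutes with it. An element $t \in S \cap A_i$ belongs to $S_i$, since otherwise $[t,t] = 0$. This proves (2). In (3), the radical of the form consists of odd supercentral elements of $A_i$, so it is zero. Then $A_i$ is a nonzero quotient of the simple superalgebra $\Cl(U_i)$, and $[U_i,U_i] = k$.
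\end{proof}

Now let $A$ be arbitrary, and let $V$ be a simple $A$-supermodule. Write $\rho_V : A \to A_V$ for the quotient of $A$ by the annihilator of $V$. The superalgebra $A_V$ is simple. The \emph{components of $S$ on $V$} are the preimages in $S$ of the components of $\rho_V(S)$. The phrases \emph{connected on $V$} and \emph{Clifford on $V$} have the evident meanings. If $S$ is one conjugacy class of odd elements generating a supergroup $G$, then $S$ is connected on every finite-dimensional simple $kG$-supermodule, by Lemma \ref{lem:components}(2).

\subsection{Two theorems on linear Lie algebras}

We use the following classical results. Let $V$ be a finite-dimensional vector space.

\begin{theorem}[{\cite[Chapter II, Theorem 1]{Jacobson}}] \label{thm:weakly-closed}
Let $\Omega \subseteq \End(V)$ be a set of nilpotent operators. Suppose that for all $x,y \in \Omega$ there is a scalar $c$ with $xy + cyx \in \Omega$. Then $\Omega$ generates a nilpotent associative algebra.
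\end{theorem}

\begin{theorem}[{\cite[Chapter III, Theorem 17]{Jacobson}}] \label{thm:JM}
Let $\chr k = 0$, and let $\mathfrak{l} \subseteq \gl(V)$ be a Lie algebra that acts semisimply on $V$. Then $\mathfrak{l}$ contains the nilpotent part of each of its elements. For each nilpotent $\eta \in \mathfrak{l}$, there is $h \in \mathfrak{l}$ with $[h,\eta] = 2\eta$.
\end{theorem}

\section{Splitting pairs}

In this section $S$ is a normal set in an arbitrary superalgebra $A$, and $\g = \g(S)$.

\subsection{The subalgebra of a splitting pair}

\begin{definition}
Let $e \in A$ be an even idempotent, let $f = 1-e$, and let $\iota \in A$ be an odd involution that commutes with $e$. We call $(e,\iota)$ a \emph{splitting pair} if the spaces
\[
X = e\g f \quad \text{and} \quad Y = f \g e
\]
are contained in $\g$ and are stable under left and right multiplication by $\iota$. The pair is \emph{proper} if $e \neq 0,1$. We set
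\[
R(e) = X + Y + XY + YX.
\]
\end{definition}

If $\rho$ is a surjective homomorphism defined on $A$, then $(\rho(e),\rho(\iota))$ is a splitting pair for $\rho(S)$, and $R(\rho(e)) = \rho(R(e))$.

\begin{proposition} \label{prop:R}
Let $(e,\iota)$ be a splitting pair. Then $XYX \subseteq X$ and $YXY \subseteq Y$. The space $R = R(e)$ is a $\g$-stable subalgebra of $A$, and $\fD(R) \subseteq \g$.
\end{proposition}

\begin{proof}
Let $X^+ \subseteq X$ and $Y^+ \subseteq Y$ be the subspaces of elements that supercommute with $\iota$. They are the fixed spaces of $\tau_\iota$, which has order two. Left multiplication by $\iota$ exchanges the two eigenspaces of $\tau_\iota$, so $X = X^+ \oplus \iota X^+$ and $Y = Y^+ \oplus \iota Y^+$. For homogeneous $x \in X^+$ and $y \in Y^+$, one computes
\[
(-1)^{\ol{x}}[\iota x,\iota y] = xy + (-1)^{\ol{x}\cdot\ol{y}}yx.
\]
Adding $[x,y]$ shows that $xy \in \g$. Then for $x' \in X$ one has $xyx' = [xy,x'] \in \g \cap eAf = X$. Since $XY \subseteq X^+Y^+ + \iota X^+Y^+$, it follows that $XYX \subseteq X$. By symmetry, $YXY \subseteq Y$.

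Since $X^2 = Y^2 = 0$, the space $R$ is the subalgebra generated by $X+Y$. One has $\g = \mathfrak{d} \oplus X \oplus Y$, where $\mathfrak{d} = \g \cap (eAe + fAf)$ normalizes both $X$ and $Y$. Thus $[\g,X+Y] \subseteq R$, and so $R$ is $\g$-stable. Finally, Lemma \ref{lem:commutators}(1) gives
\[
\fD(R) = [X+Y,R] \subseteq X + Y + [X,Y] \subseteq \g. \qedhere
\]
\end{proof}

\subsection{Two sources of splitting pairs}

Call an odd involution $\iota$ \emph{admissible} if $\iota \in \g$ and $\tau_\iota(\g) = \g$. Every involution in $S$ is admissible.

\begin{proposition} \label{prop:sources}
Suppose that one of the following holds:
\begin{enumerate}
\item $a = s^2$ for some $s \in S$, and $\iota = sv^{-1}$, where $v \in k[a]$ is a square root of $a$;
\item $\iota$ is an admissible involution, and $a \in [\iota,\gone]$.
\end{enumerate}
Then $(e,\iota)$ is a splitting pair for every spectral idempotent $e$ of $a$.
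\end{proposition}

The square root in (1) exists because $a$ is a unit and $\chr k \neq 2$.

\begin{proof}
In both cases $\iota$ commutes with $a$. Let $e_\mu$ be the spectral idempotents of $a$, and set $A_{\mu\nu} = e_\mu A e_\nu$ and $\g_{\mu\nu} = e_\mu \g e_\nu$. It suffices to show for $\mu \neq \nu$ that $\g_{\mu\nu}$ is contained in $\g$ and is stable under multiplication by $\iota$ on both sides. Let $\ell_a$ and $r_a$ be left and right multiplication by $a$. On $A_{\mu\nu}$, their only eigenvalues are $\mu$ and $\nu$, respectively.

In case (1), one has $a = \frac{1}{2}[s,s] \in \g$. Thus $\g$ is stable under the commuting operators $\ad a = \ell_a - r_a$ and $\tau_s^2 = \ell_a r_a^{-1}$. Their eigenvalues on $A_{\mu\nu}$ are $\mu - \nu$ and $\mu/\nu$, and these determine $(\mu,\nu)$ when $\mu \neq \nu$. Hence $A_{\mu\nu}$ is a full joint generalized eigenspace, and $\g_{\mu\nu} = \g \cap A_{\mu\nu}$. The automorphism $\tau_s$ preserves $\g_{\mu\nu}$, and $1 - \tau_s$ is invertible on this space because $\mu/\nu \neq 1$. Then \eqref{eq:key} gives $\g_{\mu\nu}s \subseteq \g_{\mu\nu}$. Since $sy = (-1)^{\ol{y}}\tau_s(y)s$, one also has $s\g_{\mu\nu} \subseteq \g_{\mu\nu}$. This suffices, because $\iota$ is a polynomial in $s$.

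In case (2), write $a = \iota x + x\iota$ with $x \in \gone$. Then $a\iota = x - \tau_\iota(x) \in \g$, and hence $a^2 = \frac{1}{2}[a\iota,a\iota] \in \g$. The eigenvalues of $\ad a$ and $\ad a^2$ on $A_{\mu\nu}$ are $\mu-\nu$ and $\mu^2-\nu^2$. These again determine $(\mu,\nu)$ when $\mu \neq \nu$, so $\g_{\mu\nu} = \g \cap A_{\mu\nu}$. The operator $\ad a$ is bijective on $A_{\mu\nu}$ and on $\g_{\mu\nu}$, and on $A_{\mu\nu}$ one has $\ell_a + r_a = (\ad a)^{-1}\ad a^2$. Thus $r_a$ preserves $\g_{\mu\nu}$. For homogeneous $y \in \g_{\mu\nu}$, it follows that
\[
(\ad a)(\iota y) = [a\iota,y] - [\iota,y]\,a \in \g_{\mu\nu}.
\]
Hence $\iota y \in \g_{\mu\nu}$. Since $[\iota,y] \in \g_{\mu\nu}$, one gets $y\iota \in \g_{\mu\nu}$ as well.
\end{proof}

\section{The Lie superalgebra generated by a normal set}

\subsection{The case of a simple superalgebra}

Together with Lemma \ref{lem:components}, the next theorem describes $\g$ whenever $A$ is simple.

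\begin{theorem} \label{thm:simple}
Let $S$ be a connected normal set in a simple superalgebra $A$. If $\chr k > 0$, assume that $s^2$ is diagonalizable for each $s \in S$. Then exactly one of the following holds:
\begin{enumerate}
\item $S$ is Clifford, $A \cong \Cl(U)$ for $U = \Span(S)$, and $\g = k \oplus U$.
\item $A$ has size $m \geq 2$, and $\g = \fD(A) + \Span(S)$. Thus $\g = \fsl(m|m)$ if $A = M(m|m)$, and $\g$ is $\sq(m)$ or $\fq(m)$ if $A = Q(m)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Normality cannot be dropped. Let $\fsl(2|1)$ act on a typical complex Kac module of dimension $(2|2)$, and let $S$ be the set of its odd elements that act invertibly. This set is Zariski dense in $\fsl(2|1)_{\one}$. It is connected, it is not Clifford, and it generates $M(2|2)$ as an associative algebra. But the Lie superalgebra it generates is only $\fsl(2|1)$.
\end{remark}

The proof occupies Sections \ref{subsec:square-zero}--\ref{subsec:concluded}. In those sections $A$ is simple, $V$ is its faithful simple supermodule, and $S$ is a normal set in $A$ that need not be connected.

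\subsection{Proof of Theorem \ref{thm:simple}: elements of square zero} \label{subsec:square-zero}

\begin{lemma} \label{lem:sandwich}
If $x \in \gzero$ satisfies $x^2 = 0$ and $x\gzero x = 0$, then $x = 0$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of all such elements. Let $x,y \in \Omega$ and $w \in \gzero$. Then $[x,y]^2 = 0$, because $x^2 = y^2 = xyx = yxy = 0$. Also
\[
xywxy = x[y,w]xy + xwyxy = 0,
\]
and similarly $yxwyx = 0$. Since $xwx = ywy = 0$, this gives $[x,y]w[x,y] = 0$. Thus $[x,y] \in \Omega$. By Theorem \ref{thm:weakly-closed}, the common kernel of $\Omega$ on $V$ is nonzero. This kernel is a graded subspace. It is stable under each $s \in S$, because conjugation by $s$ permutes $\Omega$. It is therefore all of $V$, and $\Omega = \set{0}$.
\end{proof}

\begin{lemma} \label{lem:square-zero}
Let $\iota$ be an admissible involution. If $[\iota,\gone]$ contains an element $u \neq 0$ with $u^2 = 0$, then it contains an element with at least two eigenvalues.
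\end{lemma}

\begin{proof}
Let $\gzero^{\pm}$ be the $\pm 1$ eigenspaces of $\tau_\iota$ on $\gzero$. Then $u \in \gzero^+$. Write $u = [\iota,x]$ with $x \in \gone$. For $y \in \gzero^+$, one has $[u,y] = [\iota,[x,y]] \in [\iota,\gone]$.

For $y \in \gzero$, let $\theta_y \in \End(uV)$ be the restriction of $uy$ to $uV$. Expanding $u[y,[y',u]]u$ gives
\begin{equation} \label{eq:jordan}
\theta_y\theta_{y'} + \theta_{y'}\theta_y = -\theta_{[y,[y',u]]} \quad \text{for all } y,y' \in \gzero.
\end{equation}

Suppose that $\theta_y$ has a nonzero eigenvalue $\lambda$ for some $y \in \gzero^+$, and set $b = [u,y]$. Then $bu = uyu = -ub$. Thus $b$ restricts to $\theta_y$ on $uV$, and the surjection $u : V \to uV$ intertwines $b$ with $-\theta_y$. So $\lambda$ and $-\lambda$ are distinct eigenvalues of $b$, as required.

Suppose instead that $\theta_y$ is nilpotent for all $y \in \gzero^+$. We derive a contradiction. Taking $y = y'$ in \eqref{eq:jordan} shows that $\theta_y$ is also nilpotent for all $y \in \gzero^-$. By \eqref{eq:jordan}, the set $\set{\theta_y : y \in \gzero^+ \cup \gzero^-}$ is closed under anticommutators. By Theorem \ref{thm:weakly-closed}, it generates a nilpotent algebra $N$.

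The subspace $\calJ = \set{\theta_y : y \in \gzero}$ of $N$ is nonzero, by Lemma \ref{lem:sandwich} applied to $u$. It is closed under anticommutators, so $\theta\calJ\theta \subseteq \calJ$ for all $\theta \in \calJ$. Choose $j$ maximal with $\calJ \cap N^j \neq 0$, and choose $0 \neq \theta_y \in \calJ \cap N^j$. Then $\theta_y\calJ\theta_y \subseteq \calJ \cap N^{2j+1} = 0$. Now
\[
u' = uyu = -\tfrac{1}{2}[u,[u,y]]
\]
is a nonzero element of $\gzero$ with $(u')^2 = 0$. For each $w \in \gzero$ one has $u'wu' = \theta_y\theta_w\theta_y \circ u = 0$. This contradicts Lemma \ref{lem:sandwich}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:simple}: existence of a proper splitting pair}

\begin{lemma} \label{lem:involutions}
Suppose that $S$ consists of involutions and is not Clifford. Then for some $s \in S$, the space $[s,\gone]$ contains an element with at least two eigenvalues.
\end{lemma}

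\begin{proof}
Choose $s,t \in S$ such that $a = st+ts$ is not a scalar, and set $r = st$. For $j \geq 0$, the element $r^js$ is obtained from $s$ or $t$ by repeated conjugation by $s$ and $t$, so it lies in $\gone$. Hence
\[
r^j + r^{-j} = [s,r^js] \in [s,\gone].
\]
The left side is a polynomial of degree $j$ in $a = r + r^{-1}$. Thus $k[a] \subseteq [s,\gone]$. If $a$ has at least two eigenvalues, we are done. Otherwise $k[a]$ contains a nonzero element of square zero, and Lemma \ref{lem:square-zero} applies.
\end{proof}

\begin{proposition} \label{prop:existence}
Suppose that $S$ is not Clifford. If $\chr k > 0$, assume that $s^2$ is diagonalizable for each $s \in S$. Then there is a proper splitting pair.
\end{proposition}

\begin{proof}
If some $s^2$ has at least two eigenvalues, use Proposition \ref{prop:sources}(1). If every $s^2$ is a scalar, rescale $S$ so that it consists of involutions, and use Lemma \ref{lem:involutions} and Proposition \ref{prop:sources}(2).

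In the remaining case $\chr k = 0$, and after rescaling some $s \in S$ satisfies $s^2 = 1 + \eta$ with $\eta \neq 0$ nilpotent. Set
\[
v = \sum_{j \geq 0} \binom{1/2}{j}\eta^j \quad \text{and} \quad \iota = sv^{-1}.
\]
Then $\iota$ is an odd involution that commutes with $\eta$. The operator $\tau_s$ is the product of the commuting operators $\tau_\iota$ and conjugation by $v$. The first has order two and the second is unipotent. So $\tau_\iota$ is the semisimple part of $\tau_s$, and hence $\tau_\iota(\g) = \g$.

The socle of $V$ as a $\gzero$-module is nonzero and graded. It is stable under $S$, because conjugation by elements of $S$ preserves $\gzero$. Thus $\gzero$ acts semisimply on $V$. Since $s^2 \in \gzero$, Theorem \ref{thm:JM} gives $h \in \gzero$ with $[h,\eta] = 2\eta$. Replacing $h$ by $\frac{1}{2}(h + \tau_\iota(h))$, we may assume that $h$ commutes with $\iota$. Then $[h,\iota\eta^j] = 2j\,\iota\eta^j$, so
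\[
s = \sum_{j \geq 0}\binom{1/2}{j}\iota\eta^j
\]
is the decomposition of $s \in \g$ into eigenvectors for $\ad h$. The coefficients are nonzero, so $\iota\eta^j \in \g$ for all $j \geq 0$. In particular $\iota$ is admissible, and $[\iota,\gone]$ contains $[\iota,\iota\eta^j] = 2\eta^j$ for all $j$. The last nonzero power of $\eta$ has square zero. Now apply Lemma \ref{lem:square-zero} and Proposition \ref{prop:sources}(2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:simple}, concluded} \label{subsec:concluded}

\begin{proposition} \label{prop:factor}
Let $(e,\iota)$ be a proper splitting pair, and let $R = R(e)$.
\begin{enumerate}
\item $R$ is a simple superalgebra of size at least two, and it contains $1$, $e$, and $\iota$.
\item Each element of $S$ lies either in $R$ or in the supercentralizer $R'$ of $R$.
\end{enumerate}
In particular, $S \cap R$ is a union of components, and if $S$ is connected then $R = A$.
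\end{proposition}

\begin{proof}
If $R = 0$, then $e$ commutes with $\g$ and so is central in $A$, which is impossible. Thus $R \neq 0$. Since $R$ is $\g$-stable, $RV$ is a nonzero subsupermodule of $V$. Hence $RV = V$.

Let $N = \rad(R)$. The algebra $R$ is an ideal in $\widetilde{R} = R + \Span\set{1,e,\iota,e\iota}$, so $N = R \cap \rad(\widetilde{R})$. Thus $N$ and its powers are stable under left and right multiplication by $e$ and $\iota$. Suppose that $N \cap X \neq 0$, and choose $j$ maximal with $N^j \cap X \neq 0$. This graded space is stable under multiplication by $\iota$, so it contains a nonzero even element $x$. Then $x \in \gzero$ and $x^2 = 0$, and
\[
x\gzero x \subseteq xYx \subseteq N^{2j} \cap X = 0.
\]
This contradicts Lemma \ref{lem:sandwich}. So $N \cap X = 0$, and similarly $N \cap Y = 0$. Since $eRf = X$ and $fRe = Y$, it follows that $N = eNe + fNf$. Then $NX \subseteq N \cap X = 0$, and likewise $NY = 0$. Hence $NV = NRV = 0$, and $N = 0$.

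Now $R$ is semisimple. A simple ideal $R_1$ of $R$ is $\g$-stable by Lemma \ref{lem:commutators}(2), so $R_1V = V$, and the identity of $R_1$ is $1$. Thus $R = R_1$ is simple and contains $1$. It then contains $e$ and $\iota$ as well. In $M(1|1)$ and $Q(1)$, the only even idempotents that commute with an odd unit are $0$ and $1$. So $R$ has size at least two. This proves (1).

One has $A \cong R \otimes R'$. Since $R$ is $\g$-stable and its superderivations are inner, $\g \subseteq R + R'$. Let $t \in S$, and write $t = t_1 + t_2$ with $t_1 \in R_{\one}$ and $t_2 \in R'_{\one}$. Suppose that $t_1$ and $t_2$ are both nonzero.

Let $x \in \fD(R) \subseteq \g$ be homogeneous, and set $z = x - \tau_t(x) \in \g$. Write $z = z_1 + z_2$, with $z_1 \in R$ and $z_2 \in R'$ of the same parity as $x$. By \eqref{eq:key},
\[
zt = [x,t] = [x,t_1] \in R.
\]
Taking the image of $zt$ in $A/(R+R') \cong (R/k) \otimes (R'/k)$ gives
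\[
z_1 \otimes t_2 + (-1)^{\ol{x}}\, t_1 \otimes z_2 = 0.
\]
If $x$ is even, the first tensor factors of the two terms have different parities, so both terms vanish. Then $z$ is a scalar, and $z = 0$ because $zt \in R$ and $t \notin R$. If $x$ is odd, then $z_1 = ct_1$ and $z_2 = ct_2$ for some scalar $c$, so $zt = ct^2$. We have shown that
\[
[\fD(R)_{\zero},t_1] = 0 \quad \text{and} \quad [\fD(R)_{\one},t_1] \subseteq kt^2.
\]
By Lemma \ref{lem:size-two}(2), $t_1 = 0$, a contradiction. This proves (2).

The sets $S \cap R$ and $S \cap R'$ are disjoint, and no edge joins them. The set $S$ is not contained in $R'$, since $R$ is not supercentral in $A$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
If $S$ is Clifford, then (1) holds by Lemma \ref{lem:components}(3). Otherwise, Proposition \ref{prop:existence} gives a proper splitting pair $(e,\iota)$. By Proposition \ref{prop:factor}, $A = R(e)$ has size at least two. Then $\fD(A) \subseteq \g$ by Proposition \ref{prop:R}. Since $\g = \Span(S) + [\g,\g]$, statement (2) holds. The two cases exclude each other because $\g$ is nilpotent in (1) and is not nilpotent in (2).
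\end{proof}

\subsection{Lifting through the radical}

Now let $A$ be arbitrary, and let $V$ be a simple $A$-supermodule. If two ideals of $A$ do not annihilate $V$, then neither does their product, and so neither does their intersection. Thus there is a smallest ideal $I_V$ of $A$ that does not annihilate $V$. It annihilates every other simple supermodule. Hence, for any set $\Lambda$ of simple supermodules, the simple supermodules of $A/\sum_{V \in \Lambda}I_V$ are exactly those outside $\Lambda$. If $A$ is semisimple, then $I_V$ is the simple factor of $A$ corresponding to $V$.

\begin{theorem} \label{thm:lifting}
Let $S$ be a normal set in a superalgebra $A$, and let $V$ be a simple $A$-supermodule on which $S$ is connected. Suppose that one of the following holds:
\begin{enumerate}
\item for some $s \in S$, the element $s^2$ has at least two eigenvalues on $V$;
\item $S$ consists of involutions and is not Clifford on $V$.
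\end{enumerate}
Then $[I_V,A] \subseteq \g$.
\end{theorem}

\begin{proof}
There is a splitting pair $(e,\iota)$ in $A$ whose image in $A_V$ is proper. In case (1), this follows from Proposition \ref{prop:sources}(1). In case (2), Lemma \ref{lem:involutions} gives $s \in S$ and $x \in \gone$ such that $[s,x]$ has at least two eigenvalues on $V$, and we apply Proposition \ref{prop:sources}(2) in $A$.

Let $\calC$ be the set of $\g$-stable subalgebras $R \subseteq A$ such that $\fD(R) \subseteq \g$ and $\rho_V(R) = A_V$. By Propositions \ref{prop:R} and \ref{prop:factor}, $R(e) \in \calC$, and $A_V$ has size at least two. Let $R_1,R_2 \in \calC$. Then $R_1 \cap R_2$ contains $[\fD(R_1),\fD(R_2)]$, whose image in $A_V$ generates $A_V$ by Lemma \ref{lem:size-two}(1). So $R_1 \cap R_2 \in \calC$. Thus $\calC$ has a smallest member $R$. For $s \in S$, the automorphism $\tau_s$ permutes $\calC$, so $\tau_s(R) = R$.

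We claim that an ideal $K$ of $R$ with $\rho_V(K) \neq 0$ is equal to $R$. Indeed, $\rho_V(K^j) = A_V$ for all $j \geq 1$. For large $j$ the ideal $K^j$ equals its own square, and so it is $\g$-stable by Lemma \ref{lem:commutators}(2). Then $K^j \in \calC$, and $K^j = R$. This proves the claim. In particular, $R = R^2$.

For $s \in S$, set $K_s = \set{x \in R : xs \in R}$. This is a left ideal of $R$. It is also a right ideal, because
\[
xys = x[y,s] + (-1)^{\ol{y}}xsy \in R \quad \text{for } x \in K_s \text{ and homogeneous } y \in R.
\]
By \eqref{eq:key}, $K_s$ contains $x - \tau_s(x)$ for all $x \in R$. Since $\tau_s(s) = -s$, the automorphism induced by $\tau_s$ on $A_V$ is not the identity. So $\rho_V(K_s) \neq 0$, and $K_s = R$ by the claim.

Thus $Rs \subseteq R$ for all $s \in S$, and then $sR \subseteq R$ because $R$ is $\g$-stable. So $R$ is an ideal of $A$ that does not annihilate $V$, and hence $I_V \subseteq R$. By Lemma \ref{lem:commutators}(2),
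\[
[I_V,A] \subseteq [R,A] = \fD(R) \subseteq \g. \qedhere
\]
\end{proof}

\begin{remark}
In (2), it is not enough that the elements of $S$ act as involutions on $V$. Let $n \geq 5$, let $A = \C S_n \times \C S_n$, and let $S$ consist of the pairs $(t,\sqrt{-1}\,t)$ with $t$ a transposition. This is a normal set in $A$. The linear map that sends an even permutation $\gamma$ to $-\gamma^{-1}$ and an odd permutation $\gamma$ to $\sqrt{-1}\,\gamma^{-1}$ is a Lie superalgebra automorphism of $\C S_n$. Its graph contains $\g$, so $\g$ meets each of the two factors of $A$ trivially.
\end{remark}

\subsection{Structure of \texorpdfstring{$\g$}{g} in a semisimple superalgebra}

Let $A$ be semisimple, and let $S$ be a normal set of involutions in $A$. A \emph{factor} is a pair $(V,S')$, where $V$ is a simple $A$-supermodule and $S'$ is a component of $S$ on $V$. Let $A_{V,S'}$ be the simple subalgebra of $A_V$ generated by $\rho_V(S')$. Two factors $(V,S')$ and $(W,S'')$ are \emph{equivalent} if $S' = S''$ and there is an isomorphism $A_{V,S'} \to A_{W,S'}$ that sends $\rho_V(s)$ to $\rho_W(s)$ for all $s \in S'$.

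Let $F$ be the set of equivalence classes of the factors $(V,S')$ for which $S'$ is not Clifford on $V$. For $c \in F$, let $S_c \subseteq S$ be the common component. Let $z_c \in A$ be the even central idempotent that acts as $1$ on $V$ if $(V,S_c) \in c$, and as $0$ on the other simple supermodules. Let $R_c$ be the subalgebra generated by $z_cS_c$. It is a diagonally embedded copy of $A_{V,S_c}$ for any $(V,S_c) \in c$. By Theorem \ref{thm:simple} it has size $m \geq 2$, so $\fD(R_c)$ is $\fsl(m|m)$ or $\sq(m)$. Distinct $R_c$ supercommute, as one checks on each simple supermodule.

\begin{theorem} \label{thm:semisimple}
Let $S$ be a normal set of involutions in a semisimple superalgebra $A$. Then
\[
\g = \Span(S) + \Span\set{st+ts : s,t \in S} + \sum_{c \in F}\fD(R_c).
\]
\end{theorem}

\begin{proof}
Let $w = [s_1,[s_2,\ldots,[s_{j-1},s_j]\ldots]]$, with $j \geq 3$ and all $s_i \in S$. Then $w$ annihilates a simple supermodule $V$ unless all the $s_i$ lie in one non-Clifford component on $V$. So $w = \sum z_cw$, summed over those $c \in F$ for which $S_c$ contains all the $s_i$. Each term $z_cw$ lies in $\fD(R_c)$. Thus
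\begin{equation} \label{eq:long-brackets}
[\g,[\g,\g]] \subseteq \sum_{c \in F}\fD(R_c).
\end{equation}
It remains to show that $\fD(R_c) \subseteq \g$ for each $c \in F$.

Fix $(V,S_c) \in c$. By Lemma \ref{lem:involutions} applied to $A_{V,S_c}$, there are $s \in S_c$ and $x \in \gone$ such that $a = [s,x]$ has at least two eigenvalues on $V$. Let $e$ be the spectral idempotent of $a$ for one of them. Then $(e,s)$ is a splitting pair, by Proposition \ref{prop:sources}(2). Set $R = R(e)$.

For a simple supermodule $W$, let $S_W$ be the component on $W$ that contains $s$. By Lemma \ref{lem:components}(1), the subalgebra $A_{W,S_W}$ is $\rho_W(\g)$-stable. So it contains the images of $a$, of $e$, and of $X + Y = [e,\g]$. Hence it contains $\rho_W(R)$. If $\rho_W(R) \neq 0$, then $\rho_W(e) \neq 0,1$, and Proposition \ref{prop:factor} shows that $\rho_W(R)$ contains $\rho_W(s)$ and hence all of $\rho_W(S_W)$. Thus $\rho_W(R)$ is $0$ or $A_{W,S_W}$, and it is nonzero for $W = V$. It follows that $R$ is semisimple.

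Let $R_1$ be the simple ideal of $R$ with $\rho_V(R_1) \neq 0$. It is $\g$-stable by Lemma \ref{lem:commutators}(2), and $\fD(R_1) \subseteq \g$. Suppose that $\rho_W(R_1) \neq 0$. Then $\rho_W$ maps $R_1$ isomorphically onto $A_{W,S_W}$. So $S_W$ is the set of $t \in S$ for which $\ad t$ is nonzero on $R_1$, and therefore $S_W = S_V = S_c$. For $t \in S_c$, let $\hat{t}$ be the unique odd element of $R_1$ that induces the same superderivation of $R_1$ as $t$. Then $\rho_W(\hat{t}) = \rho_W(t)$. Hence $(W,S_c) \in c$. It also follows that $R_1 = zR_c$, where $z$ is the central idempotent of $A$ supported on the $W$ with $\rho_W(R_1) \neq 0$.

Since $\fD(R_1)$ is perfect, it lies in $[\g,[\g,\g]]$. By \eqref{eq:long-brackets},
\[
0 \neq [\fD(R_1),R_1] = [\fD(R_1),R_c] \subseteq R_c.
\]
So $1-z$ annihilates a nonzero element of the simple superalgebra $R_c$, and hence annihilates all of $R_c$. Thus $R_c = R_1$, and $\fD(R_c) \subseteq \g$.
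\end{proof}

\section{Finite supergroups}

In this section $G$ is a finite supergroup, $A = kG$, and $S$ is one conjugacy class of odd elements that generates $G$. Recall from Section \ref{subsec:normal} that $S$ is connected on every simple supermodule. If $t = \gamma s\gamma^{-1}$ with $s$ odd, then we may take $\gamma$ to be even, after replacing it by $\gamma s$ if necessary. Thus
\begin{equation} \label{eq:conjugates}
t - s = [\gamma,s\gamma^{-1}] \in \fD(A) \quad \text{for all } s,t \in S.
\end{equation}

\subsection{One class of involutions}

Let $\chr k = 0$, identify $A$ with $\bigoplus_V A_V$, and suppose that $S$ consists of involutions. If $S$ is Clifford on $V$, set $U_V = \Span(\rho_V(S))$ and $d_V = \dim U_V$. Writing $s$ for $\rho_V(s)$, one has
\begin{equation} \label{eq:reflection}
sxs^{-1} = [s,x]\,s - x \quad \text{for } s \in S \text{ and } x \in U_V.
\end{equation}
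So $\tau_s$ acts on $U_V$ as an orthogonal reflection, and $V$ is a spinor module for the resulting finite reflection group. Define
\[
\g_V = \begin{cases}
k \oplus U_V & \text{if $S$ is Clifford on $V$ and $d_V \geq 2$,} \\
\fD(A_V) & \text{otherwise.}
\end{cases}
\]

\begin{theorem} \label{thm:one-class}
Let $\chr k = 0$, and let $S$ be a conjugacy class of odd involutions that generates the finite supergroup $G$. Then for any $s \in S$,
\[
\g = ks \oplus \bigoplus_V \g_V.
\]
In particular, $\g \supseteq \fD(kG)$ if and only if $d_V \leq 2$ for every $V$ on which $S$ is Clifford.
\end{theorem}

\begin{proof}
Set $\fm = \bigoplus_V \g_V$. If $d_V = 1$, then $A_V = Q(1)$ is commutative as an ungraded algebra, so all elements of $S$ have the same image. Thus there is exactly one such supermodule, namely $k[G/G_{\zero}]$. Its component shows that $s \notin \fm$. By \eqref{eq:conjugates}, $t - s \in \fm$ for all $t \in S$. Theorem \ref{thm:semisimple} now gives $\g \subseteq ks \oplus \fm$. It also gives $\g_V \subseteq \g$ whenever $S$ is not Clifford on $V$.

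Consider the spaces $U_V$ with $d_V \geq 2$ as $G$-modules under conjugation. By \eqref{eq:reflection} and nondegeneracy, a nonzero submodule contains an element of $\rho_V(S)$, and hence contains all of them. So $U_V$ is simple and nontrivial. Suppose that $\phi : U_V \to U_W$ is a $G$-isomorphism. By \eqref{eq:reflection}, the fixed space of $s$ in $U_V$ is $k\rho_V(s)$, and likewise for $W$. After rescaling $\phi$, we thus have $\phi(\rho_V(t)) = \rho_W(t)$ for $t = s$, and then for all $t \in S$ by equivariance. Now \eqref{eq:reflection} shows that $\phi$ is an isometry. It extends to an isomorphism $A_V \to A_W$ compatible with $\rho_V$ and $\rho_W$, so $V \cong W$.

The $G$-module $\Span\set{t - s : t \in S} \subseteq \g \cap \fm$ maps onto each of these pairwise non-isomorphic simple modules. So it maps onto their direct sum. Its other components are either zero or already known to lie in $\g$. Hence $U_V \subseteq \g$, and $\g_V = U_V + [U_V,U_V] \subseteq \g$, whenever $d_V \geq 2$. Finally, each $\g_V$ contains the identity of $A_V$, and $1 = \frac{1}{2}[s,s] \in \g$. Subtraction gives $\g_V = k \subseteq \g$ for the supermodule with $d_V = 1$.

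For the last assertion, let $d = d_V \geq 2$. Then $\dim \g_V = d+1$ and $\dim \fD(A_V) = 2^d - 1$, and these agree only for $d = 2$.
\end{proof}

\subsection{Example: The spin symmetric group}

Let $\calT_n$ be the twisted group superalgebra of $S_n$. It has odd generators $t_1,\ldots,t_{n-1}$ and relations
\[
t_i^2 = 1, \qquad (t_it_{i+1})^3 = 1, \qquad t_it_j = -t_jt_i \quad \text{for } |i-j| > 1.
\]
In characteristic zero, Schur's classification gives $\calT_n = \bigoplus_\lambda A_\lambda$, summed over the strict partitions of $n$; see \cite[Chapter 22]{Kleshchev}. The simple factor $A_\lambda$ has type M or Q according as $n - \ell(\lambda)$ is even or odd, where $\ell(\lambda)$ is the number of parts. The \emph{basic spin} factor $A_{(n)}$ is the Clifford algebra on $n-1$ generators $t_i$ for which $([t_i,t_j])$ is the Cartan matrix of type $A_{n-1}$. Let $U \subseteq A_{(n)}$ be the span of these generators.

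\begin{corollary} \label{cor:spin}
Let $\chr k = 0$ and $n \geq 4$. The Lie subsuperalgebra of $\calT_n$ generated by the lifts of the transpositions is
\[
(k \oplus U) \oplus \bigoplus_{\lambda \neq (n)}\fD(A_\lambda).
\]
Its dimension is $n! - 2^{n-1} + n + 1 - p_{\mathrm{str}}(n)$, where $p_{\mathrm{str}}(n)$ is the number of strict partitions of $n$.
\end{corollary}

\begin{proof}
Let $G$ be the double cover of $S_n$ generated by the $t_i$, so that $\calT_n$ is a direct factor of $kG$. The $t_i$ are conjugate in $G$, and $t_3t_1t_3 = -t_1$. So the lifts of the transpositions form one conjugacy class $S$. Apply Theorem \ref{thm:one-class} and project to $\calT_n$. The summand $kt_1$ contributes nothing new, because $2t_1$ is the image of a difference of two elements of $S$.

It remains to find the simple $\calT_n$-supermodules on which $S$ is Clifford. On such a supermodule, $r = t_it_{i+1}$ satisfies $r^3 = 1$ and $r + r^{-1} \in k$. So either $r + r^{-1} = -1$ or $r = 1$. Suppose that $r = 1$, so that $t_i = t_{i+1}$. Since $n \geq 4$, one of $t_{i-1}$ and $t_{i+2}$ exists. Its product with $t_i = t_{i+1}$ has cube $1$ and square $-1$, which is impossible. Thus $([t_i,t_j])$ is the Cartan matrix, and the supermodule is the basic spin supermodule.
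\end{proof}

\subsection{Almost simple groups}

We now allow $\chr k = p > 2$. We use the $Z^*$-theorem of Glauberman \cite{Glauberman}: in a finite group with no nontrivial normal subgroup of odd order, each noncentral involution commutes with one of its other conjugates. We also use the fact that finite nonabelian simple groups have even order \cite{FT}.

\begin{theorem} \label{thm:almost-simple}
Let $G$ be a finite supergroup whose even subgroup $H$ is a nonabelian simple group. Let $S$ be the conjugacy class of a noncentral odd element $s$. If $\chr k = p > 0$, assume that $s^2$ is not a nontrivial $p$-element. Then
\[
\g = \fD(kG) \oplus ks.
\]
\end{theorem}

\begin{proof}
The normal subgroup generated by $S$ has order greater than two, so it contains $H$ and equals $G$. Let $V$ be a simple supermodule on which $H$ acts nontrivially. Since $H$ is simple and perfect, no nontrivial element of $H$ acts on $V$ as a scalar.

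If $s^2 \neq 1$, then some power of $s^2$ is a nontrivial element of $H$ whose order is invertible in $k$. This power is diagonalizable and not scalar on $V$, so $s^2$ has at least two eigenvalues on $V$. If $s^2 = 1$, then the $Z^*$-theorem gives $t \in S$ with $t \neq s$ and $st = ts$. Then $[s,t] = 2st$ is not scalar on $V$, so $S$ is not Clifford on $V$. In either case Theorem \ref{thm:lifting} applies. Hence $[I,A] \subseteq \g$, where $I$ is the sum of the ideals $I_V$ over all such $V$.

The group $H$ acts trivially on every simple $A/I$-supermodule, so it maps into the nilpotent group $1 + \rad(A/I)$. Being perfect, it maps to $1$. Thus $A = I + k + ks$, and
\[
\fD(A) = [I,A] + k[s,s] \subseteq \g.
\]
By \eqref{eq:conjugates}, $\g = \fD(A) + ks$. The quotient $k[G/H]$ shows that the sum is direct.
\end{proof}

For example, let $n \geq 5$. The theorem applies to every class of odd permutations in $S_n$ in characteristic zero, and to every class of odd involutions in $S_n$ in every characteristic other than two.

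\section{Braid groups and Iwahori--Hecke algebras}

\subsection{Simple supermodules for the braid group}

Let $B_n$ be the braid group on $n \geq 2$ strands, graded so that the Artin generators $\sigma_1,\ldots,\sigma_{n-1}$ are odd. These generators lie in one conjugacy class $S$, the class of \emph{half twists}.

\begin{theorem} \label{thm:braid}
Let $\chr k = 0$, let $V$ be any finite-dimensional simple $kB_n$-supermodule, and let $A_V$ be the image of $kB_n$ in $\End(V)$. Then the half twists generate the Lie superalgebra
\[
\fD(A_V) + k\rho_V(\sigma_1).
\]
\end{theorem}

\begin{proof}
If $S$ is not Clifford on $V$, this follows from Theorem \ref{thm:simple} and the computation \eqref{eq:conjugates}. Suppose that $S$ is Clifford on $V$, and omit $\rho_V$ from the notation. Each $\sigma_i^2$ is a scalar, and $\sigma_i\sigma_j\sigma_i^{-1} = [\sigma_i,\sigma_j]\sigma_i^{-1} - \sigma_j$. So the span of the $\sigma_i$ is stable under conjugation by $B_n$, and it equals $U = \Span(S)$. If $|i-j| > 1$, then $2\sigma_i\sigma_j = [\sigma_i,\sigma_j]$ is a scalar, so $\sigma_i$ and $\sigma_j$ are proportional. Hence $\dim U \leq 2$, and $A_V$ is $Q(1)$ or $M(1|1)$. In both cases $k \oplus U = \fD(A_V) + k\sigma_1$.
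\end{proof}

\subsection{The Iwahori--Hecke superalgebra}

Drupieski and Kujawa \cite[\S1.3]{DK1} suggested grading the Hecke algebra over $\C[q,q^{-1}]$ so that $q$ and the standard generators are all odd. We consider the specializations of this superalgebra at $q^2 = \zeta$. The generic case is included, by taking $\zeta$ transcendental over the prime field.

Let $W$ be a finite Coxeter group, and let $\zeta \in k$ with $\zeta \neq 0,\pm 1$. Let $H$ be the Iwahori--Hecke algebra of $W$, viewed as a purely even algebra. Its generators $h_i$ satisfy the braid relations and $(h_i - \zeta)(h_i + 1) = 0$. Set
\[
\calH = H \otimes k[q]/(q^2 - \zeta), \qquad T_i = h_i \otimes q^{-1},
\]
with $q$ odd. The $T_i$ are odd units. They satisfy the braid relations, and
\[
T_i - T_i^{-1} = q - q^{-1} = (1 - \zeta^{-1})q.
\]
So they generate $\calH$, which is therefore a quotient of the group superalgebra of the Artin group of $W$. Let $S$ be the normal set of all conjugates of the $T_i$ under the Artin group, and let $\g = \g(S)$.

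Let $I_0$ be the smallest ideal of $H$ such that all simple $H/I_0$-modules are one-dimensional, and set $I = I_0 \oplus I_0q$.

\begin{theorem} \label{thm:hecke}
Let $W$ be a finite Coxeter group, and let $\zeta \neq 0, \pm 1$. Then $[I,\calH] \subseteq \g$. If $H/I_0$ is commutative, then
\[
\g = [I,\calH] + \sum_i kT_i + \sum_{i,j}k[T_i,T_j].
\]
The algebra $H/I_0$ is commutative if $H$ is semisimple. It is also commutative, for every such $\zeta$, if $W = S_n$ with $n \geq 5$.
\end{theorem}

\begin{proof}
The simple $\calH$-supermodules are the spaces $V = D \oplus Dq$, with $D$ a simple $H$-module. The ideal $I$ is the sum of the $I_V$ for which $\dim D > 1$.

If two elements of $S$ anticommuted on $V$, then the set of eigenvalues of some $h_i$ on $D$ would be stable under negation. It is a nonempty subset of $\set{\zeta,-1}$ and $\zeta \neq 1$, so this is impossible. Thus $S$ is connected on $V$. The $h_i$ are diagonalizable, because $\zeta \neq -1$. If $\dim D > 1$, then some $h_i$ is not scalar on $D$, and $T_i^2 = \zeta^{-1}h_i^2$ has the two eigenvalues $\zeta \neq \zeta^{-1}$ on $V$. Theorem \ref{thm:lifting}(1) now gives $[I,\calH] \subseteq \g$.

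Suppose that $H/I_0$ is commutative. It is then semisimple, because it is generated by diagonalizable elements. By the Wedderburn principal theorem, $H = I_0 \oplus C_0$ for some subalgebra $C_0$. Set $C = C_0 \oplus C_0q$. Then $\fD(\calH) = [I,\calH] \oplus \fD(C)$, so
\[
\fD(\calH) \cap I = [I,\calH].
\]
The quotient $\calH/I$ is commutative as an ungraded algebra. So if $s \in S$ is conjugate to $T_i$, then $s - T_i$ lies in $I$, and it lies in $\fD(\calH)$ as in \eqref{eq:conjugates}. Likewise, every iterated bracket of three or more elements of $S$ lies in $\fD(\calH) \cap I$, because the even elements of $\calH/I$ are supercentral. The formula for $\g$ follows.

If $H$ is semisimple, then $H/I_0$ is a product of copies of $k$. If $W = S_n$, then the commutator subgroup of $B_n$ maps into the nilpotent group $1 + \rad(H/I_0)$ under $\sigma_i \mapsto h_i$. For $n \geq 5$ this commutator subgroup is perfect \cite{GL}, so its image is trivial, and $H/I_0$ is commutative.
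\end{proof}

\begin{corollary}
Let $W = S_n$ with $n \geq 2$, let $\zeta \neq 0,\pm 1$, and suppose that $H$ is semisimple. Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. Then as a superspace,
\[
\g = kT_1 \oplus kT_1^2 \oplus \bigoplus_{\substack{\lambda \vdash n \\ \lambda \neq (n),\,(1^n)}}\sq(f^\lambda).
\]
\end{corollary}

\begin{proof}
One has $\calH \cong \bigoplus_{\lambda \vdash n}Q(f^\lambda)$, and $I$ is the sum of the factors with $\lambda \neq (n),(1^n)$. The $T_i$ are conjugate, so they agree modulo $[I,\calH]$ by the preceding proof. The elements $T_1$ and $T_1^2$ are units of opposite parity, so they are linearly independent modulo $I$.
\end{proof}

In contrast with the ungraded result of \cite{Marin07}, every partition other than $(n)$ and $(1^n)$ contributes its own full factor. This includes the hooks, the self-conjugate partitions, and both members of each conjugate pair.

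\end{document}
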